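# Velocity reversal and a short proof of total variation convergence for the kinetic Langevin algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Lehec's total variation bound for the kinetic Langevin algorithm, including the accelerated bound for log-concave targets. The hard part of that theorem is a sharp hypocoercive estimate. Velocity reversal reduces this estimate, in three lines, to a bound on a single time average, and that bound follows from Itô's formula for a time-independent test function. The proof uses no space-time divergence equation, modified norm or resolvent estimate.

## 1. The theorem

Let $\mu(dx)=e^{-V(x)}dx$ be a probability measure on $\mathbb R^n$. Throughout, $V$ is $C^2$, $\nabla V$ is $L$-Lipschitz, and $\mu$ satisfies the Poincaré inequality
$$\operatorname{Var}_\mu(h)\le C_P\int|\nabla h|^2\,d\mu\qquad\text{for all locally Lipschitz }h.$$
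Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$ and let $\pi=\mu\otimes\gamma$. The kinetic Langevin diffusion $Z_t=(X_t,Y_t)$ with friction $\beta>0$ solves
$$dX_t=Y_t\,dt,\qquad dY_t=\sqrt{2\beta}\,dW_t-\beta Y_t\,dt-\nabla V(X_t)\,dt. \tag{1}$$
The *kinetic Langevin algorithm* with step $\eta$ is obtained by replacing $\nabla V(X_t)$ in (1) by $\nabla V(X_{\underline t})$, where $\underline t=\eta\lfloor t/\eta\rfloor$. Its state at time $k\eta$ is denoted $(x_k,y_k)$. We write $TV(\nu,\nu')=\sup_E|\nu(E)-\nu'(E)|$ and let a random variable stand for its law.

**Theorem (Lehec [12, Theorem 1], with explicit constants).** *Let $y_0\sim\gamma$ be independent of $x_0$, and put*
$$\chi=\chi^2(x_0\mid\mu)<\infty,\qquad D=\sqrt n+\sqrt{\log(1+\chi)}.$$
*Let $\varepsilon\in(0,1)$, and let $\ell>0$ be any number with $\ell\ge\log(\sqrt\chi/\varepsilon)$. Set*
$$\eta=\frac{\varepsilon}{40\,L\,C_P^{1/2}\,D\,\ell^{1/2}}.$$
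*Then $TV(x_k,\mu)\le\varepsilon$ in each of the following cases.*

1. *$\beta=\sqrt L$ and $k=\lfloor 10400\,\varepsilon^{-1}(LC_P)^{3/2}D\,\ell^{3/2}\rfloor$.*
2. *$V$ is convex, $\beta=C_P^{-1/2}$ and $k=\lfloor 10400\,\varepsilon^{-1}LC_P\,D\,\ell^{3/2}\rfloor$.*

The statement in [12] is the choice $\ell=\log(\chi/\varepsilon)$, which is admissible whenever $\chi\ge1$. Some such proviso is implicit there. For small $\chi$ that logarithm can be negative, and the conclusion can fail even when it is positive (see the remark in Section 6). The formulation above covers every $\chi$.

## 2. Previous proofs and what is new

The theorem combines a discretization bound with the following estimate of Cao, Lu and Wang [4]. If $\nabla^2V\succeq-\kappa I$, the semigroup $(P_t)$ of (1) converges in $L^2(\pi)$ at an exponential rate of order at least
$$\frac{\beta}{1+(\beta^2+\kappa)C_P}. \tag{2}$$
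Zhang, Chewi, Li, Balasubramanian and Erdogdu [16] had earlier derived closely related sampling bounds from (2). Most of the work lies in proving (2), and there are three main routes.

* **Space-time Poincaré inequality.** This is the route of [4], which builds on [1], and of [12]. It requires solving a divergence equation on $[0,T]\times\mathbb R^n$ with Dirichlet conditions in time and four Sobolev estimates.
* **Modified norm.** Fan, Li and Lu [10] obtain (2) by the method of Dolbeault, Mouhot and Schmeiser [8]. They construct a corrector from the resolvent of the overdamped generator and prove three operator bounds for it. They then estimate the dissipation of a perturbed norm and tune the size of the perturbation.
* **Two-point motion.** Eberle and Lörler [9] bound the singular value gap of the generator, which controls time averages of $P_t$. To remove the averaging, they apply the bound to two independent copies of the process, deduce a resolvent estimate on the imaginary axis, and invoke Wei's quantitative Gearhart–Prüss theorem [14].

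The last two are the simplest earlier proofs I know.

**What is new** is the following inequality, for operator norms on mean-zero functions, and the proof of (2) based on it:
$$\|P_T\|^2\le\Big\|\frac1{2T}\int_0^{2T}P_t\,dt\Big\|+\frac1{\beta T}. \tag{3}$$
Its proof is Step 1 in Section 4. It replaces the two-point motion, the resolvent estimate and the Gearhart–Prüss theorem of [9].

After (3), only one fixed function remains to be estimated, and testing it against $y\cdot\nabla h(x)$ with $h\in C_c^\infty$ suffices. In contrast with [10], no operator is inverted and no Lyapunov functional is constructed or differentiated. We also need neither spectral calculus nor a core theorem for the kinetic generator. The rate is not improved, and the numerical constant in [10] is better than ours.

**Borrowed ingredients.** The test function $y\cdot\nabla h$ and Bochner's formula are standard in this subject; see [3, 4, 10]. Velocity reversal is classical. Hérau, Hitrik and Sjöstrand [11] used it to show that small eigenvalues are real, and Sun [13] combined it with the Gaussian Poincaré inequality to bound the resolvent. Inequality (3) uses the same two facts as [13], directly in the time variable. A related result of Ye, Wang and Zhang [15] says that the relaxation time is comparable to $1/\beta$ plus the worst normalized asymptotic variance.

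For the discretization we use Girsanov's theorem as in Dalalyan [7], but take expectations under the true diffusion, as in [5, 16]. This known choice removes three further steps of [12]: Talagrand's inequality, an approximate triangle inequality for entropy, and a Grönwall bootstrap for the moments of the algorithm.

**Tools assumed.** Besides Itô's formula, Girsanov's theorem and Pinsker's inequality $TV\le\sqrt{\mathrm{KL}/2}$, we use only these textbook facts.

* The measure $\gamma$ has Poincaré constant $1$, and a measure satisfying a Poincaré inequality has finite moments of all orders [2, Chapter 4].
* Consider an SDE with additive noise, generator $\mathcal L$, and a smooth drift whose derivatives of order at least one are bounded. If $f\in C_b^\infty$, then $P_tf\in C_b^\infty$, with bounds locally uniform in $t$, and $\partial_tP_tf=\mathcal LP_tf$.
* If $w\in L^2_{\rm loc}(\mathbb R^n)$ and $\Delta w\in H^{-1}_{\rm loc}$, then $w\in H^1_{\rm loc}$.

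## 3. Two standard lemmas

Both lemmas are well known, and we prove them for completeness. Norms and inner products are those of $L^2(\pi)$, with the Frobenius norm for matrices. Functions of $x$ are regarded as functions of $(x,y)$. Fix $\kappa\ge0$ with $\nabla^2V\succeq-\kappa I$, and define
$$Rf(x,y)=f(x,-y),\qquad \Pi f(x)=\int f(x,y)\,\gamma(dy),\qquad Q=I-\Pi .$$
Then $\Pi$ and $Q$ are orthogonal projections, $R$ is a self-adjoint isometry, and $R\Pi=\Pi R=\Pi$. The semigroup $P_tf(z)=\mathbb E[f(Z_t)\mid Z_0=z]$ has generator
$$\mathcal L=A+\beta S,\qquad A=y\cdot\nabla_x-\nabla V\cdot\nabla_y,\qquad S=\Delta_y-y\cdot\nabla_y .$$

**Lemma 1 (reversal and dissipation).** *The measure $\pi$ is invariant, and for $f,g\in L^2(\pi)$ and $t\ge0$,*
$$\langle P_tf,Rg\rangle=\langle Rf,P_tg\rangle, \tag{4}$$
$$\|P_tf\|^2+2\beta\int_0^t\|QP_sf\|^2\,ds\le\|f\|^2. \tag{5}$$

*Proof.* On $C_b^\infty$, integration by parts shows that $A$ is antisymmetric and $S$ is symmetric. Also $AR=-RA$ and $SR=RS$. Hence, using the Gaussian Poincaré inequality in the last step,
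$$\langle\mathcal Lu,Rv\rangle=\langle Ru,\mathcal Lv\rangle,\qquad \langle\mathcal Lu,u\rangle=-\beta\|\nabla_yu\|^2\le-\beta\|Qu\|^2 .$$
Let $f,g\in C_b^\infty$. Suppose first that $V$ is smooth and its derivatives of order at least two are bounded. Then (4) and (5) follow by differentiating $\langle P_sf,RP_{t-s}g\rangle$ and $\|P_sf\|^2$ in $s$.

For general $V$, apply this to its convolution $V_\delta$ with an even mollifier supported in the ball of radius $\delta$. We have $|V_\delta-V|\le L\delta^2/2$ and $|\nabla V_\delta-\nabla V|\le L\delta$. So, as $\delta\to0$, the corresponding equilibrium measures satisfy $d\pi_\delta/d\pi\to1$ uniformly. By Grönwall's lemma, $P^\delta_sf\to P_sf$ uniformly on $[0,t]\times\mathbb R^{2n}$, and likewise for $g$. Thus (4) and (5) pass to the limit.

Taking $g=1$ in (4) gives invariance. So $P_t$ is a contraction of $L^2(\pi)$, and (4) and (5) extend by density. ∎

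**Lemma 2 (Poincaré and Bochner; cf. [6]).** *Let $\Delta_\mu=\Delta-\nabla V\cdot\nabla$. For $h\in C_c^\infty(\mathbb R^n)$,*
$$\|\nabla h\|^2\le C_P\|\Delta_\mu h\|^2,\qquad \|\nabla^2h\|^2\le(1+\kappa C_P)\|\Delta_\mu h\|^2 .$$
*The functions $\Delta_\mu h$ are dense in the mean-zero subspace of $L^2(\mu)$.*

*Proof.* The first bound follows from
$$\|\nabla h\|^2=-\langle h-\mu(h),\Delta_\mu h\rangle\le\sqrt{C_P}\,\|\nabla h\|\,\|\Delta_\mu h\|.$$
Since $\nabla\Delta_\mu h=\Delta_\mu\nabla h-\nabla^2V\,\nabla h$, we also have
$$\|\Delta_\mu h\|^2=-\langle\nabla h,\nabla\Delta_\mu h\rangle=\|\nabla^2h\|^2+\langle\nabla h,\nabla^2V\,\nabla h\rangle\ge\|\nabla^2h\|^2-\kappa\|\nabla h\|^2,$$
which gives the second.

For density, let $g\in L^2(\mu)$ be orthogonal to every $\Delta_\mu h$. Then $w=ge^{-V}$ satisfies $\Delta w=-\operatorname{div}(w\nabla V)\in H^{-1}_{\rm loc}$, so $w$ and $g$ lie in $H^1_{\rm loc}$. Consequently $\langle\nabla g,\nabla h\rangle=0$ for all compactly supported $h\in H^1$. Taking $h=\zeta^2g$ with $\zeta\in C_c^\infty$ gives $\|\zeta\nabla g\|\le2\|\nabla\zeta\|_\infty\|g\|$. Letting $\zeta\uparrow1$ with $\|\nabla\zeta\|_\infty\to0$ shows that $g$ is constant. ∎

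## 4. Convergence of the diffusion

**Proposition 3.** *Let $K=2+(\beta^2+2\kappa)C_P$ and $T=9K/\beta$. For every mean-zero $f\in L^2(\pi)$ and every $t\ge0$,*
$$\|P_tf\|^2\le2^{\,1-t/T}\|f\|^2 .$$

*Proof.* Since $(P_t)$ is a contraction semigroup that preserves the mean, it suffices to show that $\|P_Tf\|^2\le\frac12$ when $\|f\|=1$. Put
$$F=\frac1{2T}\int_0^{2T}P_tf\,dt .$$

**Step 1: reduction to $F$.** Since $R\Pi=\Pi R=\Pi$, every $g\in L^2(\pi)$ satisfies
$$\|g\|^2-\langle g,Rg\rangle=\|Qg\|^2-\langle Qg,RQg\rangle\le2\|Qg\|^2 .$$
For $g=P_tf$, (4) gives $\langle g,Rg\rangle=\langle Rf,P_{2t}f\rangle$. So, for $0\le t\le T$,
$$\|P_Tf\|^2\le\|P_tf\|^2\le\langle Rf,P_{2t}f\rangle+2\|QP_tf\|^2 .$$
Averaging over $t\in[0,T]$ and using (5), we obtain (3) in the form
$$\|P_Tf\|^2\le\langle Rf,F\rangle+\frac1{\beta T}\le\|F\|+\frac1{\beta T}. \tag{6}$$

**Step 2: the bound on $QF$.** By Jensen's inequality and (5),
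$$\|QF\|^2\le\frac1{2T}\int_0^{2T}\|QP_tf\|^2\,dt\le\frac1{4\beta T}. \tag{7}$$

**Step 3: the bound on $\Pi F$.** Take $h\in C_c^\infty(\mathbb R^n)$ with $\|\Delta_\mu h\|\le1$, and let $u(x,y)=y\cdot\nabla h(x)$. Then
$$\mathcal Lu=\Delta_\mu h+r,\qquad r=\big(y\cdot\nabla^2h\,y-\Delta h\big)-\beta\,y\cdot\nabla h,\qquad \Pi r=0 .$$
The two parts of $r$ are even and odd in $y$, hence orthogonal. Also $\operatorname{Var}_\gamma(y\cdot My)=2|M|^2$ for a symmetric matrix $M$. Lemma 2 therefore gives
$$\|u\|^2=\|\nabla h\|^2\le C_P,\qquad \|r\|^2=2\|\nabla^2h\|^2+\beta^2\|\nabla h\|^2\le K .$$
Since $\nabla_yu$ is bounded, Itô's formula gives $\int_0^{2T}P_t\mathcal Lu\,dt=P_{2T}u-u$. Hence, by (4),
$$\langle\Pi F,\Delta_\mu h\rangle+\langle QF,Rr\rangle=\langle F,R\mathcal Lu\rangle=\frac{\langle Rf,P_{2T}u-u\rangle}{2T}\le\frac{\sqrt{C_P}}T .$$
Now take the supremum over $h$. As $\Pi F$ has mean zero, the density statement in Lemma 2 yields
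$$\|\Pi F\|\le\frac{\sqrt{C_P}}T+\sqrt K\,\|QF\|. \tag{8}$$

Finally, combine (6), (7) and (8) with $\|F\|\le\|\Pi F\|+\|QF\|$. Since $\beta T=9K$ and $K\ge\max(2,\,2\beta\sqrt{C_P})$,
$$\|P_Tf\|^2\le\frac{\sqrt{C_P}}T+\frac{1+\sqrt K}{2\sqrt{\beta T}}+\frac1{\beta T}\le\frac1{18}+\frac13+\frac1{18}<\frac12 .\qquad∎$$

## 5. The discretization error

Start the diffusion at $Z_0=(x_0,y_0)$, and let $\rho$ be the density of $Z_0$ with respect to $\pi$. Then $\|\rho-1\|^2=\chi$ and $\|\rho\|^2=1+\chi$.

**Proposition 4.** *For all $\beta,\eta>0$ and $t=k\eta$,*
$$TV\big((x_k,y_k),Z_t\big)\le LD\eta\sqrt{\frac t{2\beta}} .$$

*Proof.* Let $\varphi(y)=e^{|y|^2/8}$, so that $\|\varphi\|=2^{n/4}$. By the Jensen and Cauchy–Schwarz inequalities,
$$\exp\big(\tfrac18\mathbb E|Y_s|^2\big)\le\langle\rho,P_s\varphi\rangle\le\sqrt{1+\chi}\;2^{n/4}.$$
So $\mathbb E|Y_s|^2\le4D^2$ for all $s$, and hence $\mathbb E|X_s-X_{\underline s}|^2\le4D^2\eta^2$. It follows that
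$$b_s:=\frac{\nabla V(X_{\underline s})-\nabla V(X_s)}{\sqrt{2\beta}}\qquad\text{satisfies}\qquad \mathbb E\int_0^t|b_s|^2\,ds\le\frac{2L^2D^2\eta^2t}{\beta}. \tag{9}$$

Write $(x_k,y_k)=\Phi(Z_0,W)$, where the measurable map $\Phi$ solves the equations of the algorithm for a given starting point and driving path. By (1) and the definition of $b$, the diffusion solves those same equations with a shifted path:
$$Z_t=\Phi\Big(Z_0,\;W+\int_0^\cdot b_s\,ds\Big).$$
Let $b^N$ be $b$ switched off once $\int_0^\cdot|b_s|^2ds$ reaches $N$. Define a probability measure $\mathbb P'$ by
$$\frac{d\mathbb P'}{d\mathbb P}=\exp\Big(-\int_0^tb^N_s\cdot dW_s-\frac12\int_0^t|b_s^N|^2ds\Big).$$
By Girsanov's theorem, the law of $(Z_0,W+\int_0^\cdot b^N_s\,ds)$ on $[0,t]$ under $\mathbb P'$ is that of $(Z_0,W)$ under $\mathbb P$. Moreover $\mathrm{KL}(\mathbb P\mid\mathbb P')=\frac12\mathbb E\int_0^t|b_s^N|^2ds$. Pinsker's inequality thus gives, for the laws under $\mathbb P$,
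$$TV\Big(\Phi(Z_0,W),\ \Phi\big(Z_0,W+\textstyle\int_0^\cdot b^N_s\,ds\big)\Big)\le TV(\mathbb P,\mathbb P')\le\dfrac12\Big(\mathbb E\displaystyle\int_0^t|b_s|^2ds\Big)^{1/2}.$$
As $N\to\infty$, the probability that $b^N=b$ on $[0,t]$ tends to one. The claim now follows from (9). ∎

## 6. Proof of the theorem

For a Borel set $E\subset\mathbb R^{2n}$, the function $f=\mathbf 1_E-\pi(E)$ has mean zero and norm at most $\frac12$, and
$$\mathbb P(Z_t\in E)-\pi(E)=\langle\rho-1,P_tf\rangle .$$
Propositions 3 and 4 therefore give, with $t=k\eta$,
$$TV(x_k,\mu)\le TV\big((x_k,y_k),\pi\big)\le LD\eta\sqrt{\frac t{2\beta}}+\sqrt{\frac\chi2}\;2^{-t/(2T)}. \tag{10}$$

It remains to substitute the parameters. First, $LC_P\ge1$. Indeed, for a unit vector $\theta$, integration by parts and Cauchy–Schwarz give
$$1=\operatorname{Cov}_\mu(\theta\cdot x,\partial_\theta V)^2\le C_P\int(\partial_\theta V)^2\,d\mu=C_P\int\partial_\theta^2V\,d\mu\le LC_P .$$
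In case 1 take $\kappa=L$, so that $K=2+3LC_P$. In case 2 take $\kappa=0$, so that $K=3$. In both cases $K\le5\beta^2C_P$, and so
$$T\le45\beta C_P,\qquad k=\lfloor k_*\rfloor\quad\text{where}\quad k_*\eta=260\,\beta C_P\ell .$$

If $k_*\ge1$, then $130\,\beta C_P\ell\le t\le260\,\beta C_P\ell$, and in particular $t/(2T)\ge13\ell/9$. Since $2^{13/9}>e$ and $\sqrt\chi\,e^{-\ell}\le\varepsilon$, the bound (10) gives
$$TV(x_k,\mu)\le\frac{\sqrt{130}}{40}\,\varepsilon+\frac{\varepsilon}{\sqrt2}<\varepsilon .$$

If $k_*<1$, then $k=0$ and $10400\,\ell^{3/2}<1$, so $e^\ell<2$. In this case $TV(x_0,\mu)\le\frac12\sqrt\chi\le\frac12\varepsilon e^\ell<\varepsilon$. ∎

**Remark (the choice $\ell=\log(\chi/\varepsilon)$ fails for small $\chi$).** Take $\mu=N(0,\operatorname{diag}(1,\frac14))$ on $\mathbb R^2$, so that $L=4$, $C_P=1$ and $\beta=\sqrt L=2$. Let $x_0$ have law $\mu$ translated by $(m,0)$. Then $\chi=e^{m^2}-1$. Choose $\varepsilon=\chi/e$, so that $\log(\chi/\varepsilon)=1$.

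With $\ell=1$ and any fixed constants in place of $1/40$ and $10400$, we have $\eta=O(m^2)$ and $t=k\eta=O(1)$ as $m\downarrow0$. The law of $X_t$ is $\mu$ translated by $(m(1+t)e^{-t},0)$, so $TV(X_t,\mu)$ is of order $m$. Proposition 4 gives $TV(x_k,X_t)=O(m^2)$. Hence $TV(x_k,\mu)$ is of order $m$, whereas $\varepsilon$ is of order $m^2$. This is why the theorem is stated with $\ell\ge\log(\sqrt\chi/\varepsilon)$.
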